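\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Learning the Hidden Part of a Diffusion Network:\\ A Square-Root Law for the Number of Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noise-driven diffusion runs over an unknown network of $N$ nodes, of which only $S$ are probed. We ask when the \emph{entire} network can be learned, including the nodes that are never observed, the links among them, and the weights of those links. We answer this question for sparse random graphs, with average degree between a constant times $\log N$ and $N^{o(1)}$, and for symmetric combination matrices with unknown weights. Let $S=N^{\beta+o(1)}$ probes be placed at random. $i)$ If $\beta>1/2$, a polynomial-time algorithm recovers the whole graph exactly, up to the names of the hidden nodes, and the whole combination matrix with vanishing error, from $N^{4(1-\beta)+o(1)}$ time samples. $ii)$ This exponent is optimal: with polynomially fewer samples, no method finds a positive fraction of the edges. $iii)$ If $\beta<1/2$, no method finds a positive fraction of the edges even from $\exp(N^{1/2-\beta-\epsilon})$ samples, wherever the probes are placed. The algorithm reads hop distances between probes from lagged correlations, names each hidden node by the probes near it, and explores the hidden graph one node at a time. The converse rests on a bound, valid for every graph model, on the information that the probes can deliver. The algorithm also applies to degrees up to order $N^{1/3}$, with a larger number of probes.
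\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{ost} nodes of a large network cannot be measured. An electrode array touches few neurons, a survey reaches few members of a population, and meters cover part of a grid. The measured signals are nevertheless shaped by the whole system. A basic question in network tomography is how much of that system they reveal.

Matta, Santos and Sayed~\cite{MSS} studied this question for a linear diffusion over an Erd\H{o}s-R\'enyi graph. They showed that the subgraph of probed nodes can be learned when a constant fraction of the nodes is probed. In their analysis the hidden nodes produce an error term, which turns out to concentrate. They left open the treatment of other graph models, the design of optimal algorithms, and the fundamental limits of the problem.

The probed subgraph contains only a fraction $(S/N)^2$ of the edges. This article shows that, over sparse random networks, the remaining edges can be learned too, and that about $\sqrt N$ probes are necessary and sufficient for doing so with polynomially many samples. We also find the exact exponent of the number of samples.

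\section{Overview of the Learning Problem}
The learner records $n$ consecutive outputs of each of $S$ probed nodes. It must return a weighted graph that matches the true network once the hidden nodes are suitably named. Three resources matter.

\vspace*{4pt}\noindent{\bf\em Probes.}
A network of average degree $d$ has about $Nd/2$ edges. The data inform the learner through the correlations of $S^2$ pairs of probes. With polynomially many samples, each pair supplies only polylogarithmically many bits. This suggests that $S$ must be at least $\sqrt{Nd}$, up to logarithms.

\vspace*{4pt}\noindent{\bf\em Samples.}
A typical hidden node lies $r$ hops from the nearest probes, where $d^r\approx N/S$. Each hop attenuates a signal by about $1/d$. A hidden edge therefore changes the correlation of two nearby probes by about $d^{-2r}\approx(S/N)^2$. This suggests that $(N/S)^4$ samples are needed.

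\vspace*{4pt}\noindent{\bf\em Computation.}
Even exact correlations do not change when the hidden coordinates are rotated. The learner has to use the sparsity of the network to single out the correct coordinates, and an exhaustive search would take exponential time.

\vspace*{4pt}
The two counts above are heuristic. We prove that both give the correct exponent when $d=N^{o(1)}$, and that one polynomial-time algorithm attains both.

\section{Related Work}

\subsection{Learning the Probed Subgraph}
Consistent recovery of the probed subgraph was established in~\cite{MS,SMS,MSS} and is surveyed in~\cite{survey}. Chen, Wang and Shen~\cite{CWS} observed that, for a symmetric combination matrix, the difference between the lag-one and lag-three correlations is an unbiased estimator of the probed submatrix. Moment estimators for symmetric systems are analyzed further in~\cite{VLV}. The first stage of our algorithm uses the same identity at higher lags, and we claim no novelty for it. For graphical models, the sparse plus low-rank method of~\cite{CPW} recovers the observed subgraph and the number of latent variables, but not the links among the latter.

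\subsection{Learning the Hidden Nodes}
Guarantees for the hidden part usually require special structure. Examples are radial networks~\cite{DCB}, a few hidden agents attached to disjoint sets of observed agents~\cite{Tyloo}, and latent graphical models on graphs of large girth~\cite{AV}. The random graphs considered here have almost all their nodes hidden, and in general they contain short cycles. Uniqueness from exact heat-flow or random-walk data is proved in~\cite{BILL} under a geometric condition, without a sample complexity.

The closest work is by Anandkumar, Hassidim and Kelner~\cite{AHK}. They reconstruct an Erd\H{o}s-R\'enyi graph of constant average degree from path delays between random participants. Shortest paths between roughly $N^{5/6}$ participants give a sublinear edit distance. Adding second-shortest paths gives consistent recovery from roughly $N^{11/12}$ participants. They also show that roughly $\sqrt N$ participants are necessary. We reach the square-root bound with exact recovery, from shortest-path hop counts alone. Our degrees are at least logarithmic, so we do not settle their constant-degree case.

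Random graphs can also be reconstructed from distance queries~\cite{MZ,KZ,Bastide}. In that problem all vertices are known and each can be queried, whereas here no measurement involves a hidden node.

Several of our ingredients have precedents. Describing an interior point by its distances to observation points is classical in inverse problems~\cite{KKL} and underlies~\cite{MZ}. Our simultaneous exploration of two neighborhoods resembles that of~\cite{Bastide}. Our formula for the weights is a multiplicative four-point formula~\cite{Buneman}. Bounding mutual information by quantization follows Yang and Barron~\cite{YB}.

\subsection{Main Advances}
{---} We recover the whole graph and its weights in polynomial time from a vanishing fraction of the nodes (Theorem~\ref{th:ach}). The graph model includes Erd\H{o}s-R\'enyi graphs and balanced block models. The rule that generates the weights need not be known.

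{---} We bound the information that $S$ probes collect in $n$ time steps, for every graph model (Theorem~\ref{th:info}).

{---} For sparse networks the two results match in the exponents of both $S$ and $n$ (Theorem~\ref{th:law}). The sample complexity jumps from about $N^2$ to stretched exponential as $S$ falls below $\sqrt N$.

{---} Among all methods that use only distances between probes, ours needs the fewest probes up to a constant factor, outside narrow ranges of the degree (Theorem~\ref{th:dist}).

\subsection{Outline}
Sections~\ref{sec:dyn} and~\ref{sec:graph} describe the model. Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:ach} its guarantee. Section~\ref{sec:lim} gives the fundamental limits, and Section~\ref{sec:ex} works out examples. The longer proofs are in the appendices.

\vspace*{4pt}
{\em Notation.} We write $u\sim v$ for adjacent nodes and $\dist$ for hop distance. The sets $\cB_h(v)$ and $\partial_h(v)$ consist of the nodes at distance at most $h$ and exactly $h$ from $v$, with $\cB_{-1}(v)=\emptyset$. We put $d_{\max}=\max_v|\cB_1(v)|$. The submatrix of $M$ indexed by $\cS$ is $[M]_{\cS}$. The norms $\|\cdot\|_2$, $\|\cdot\|_F$, $\|\cdot\|_\infty$ and $\|\cdot\|_{\max}$ are the spectral norm, the Frobenius norm, the largest absolute row sum and the largest absolute entry. Logarithms are natural. ``With high probability'' (w.h.p.) means with probability tending to one as $N\to\infty$.

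\section{Dynamical Graph System}\label{sec:dyn}
Let $G$ be a simple undirected graph on $\{1,\dots,N\}$. The outputs of the nodes form the stationary solution of
\begin{equation}
\boxed{y_t=Ay_{t-1}+\sigma x_t}
\end{equation}
where the $x_t$ are independent standard Gaussian vectors, independent of the network and of the probes. The constants $\sigma>0$ and $0<\kappa\le\rho<1$ do not depend on $N$.

\begin{assumption}[Combination matrix]\label{as:A}
The matrix $A$ is symmetric and nonnegative, and each of its rows sums to $\rho$. For $u\ne v$ we have $a_{uv}\ge\kappa/d_{\max}$ if $u\sim v$, and $a_{uv}=0$ otherwise.\hfill$\square$
\end{assumption}

This class contains the regular diffusion matrices of~\cite{MSS}, in particular the Laplacian and Metropolis rules. Within these constraints the weights are arbitrary.

Given $A$, the lag-$k$ correlation matrix is $R_k=\E[y_{t+k}y_t^\top]=\sigma^2A^k(I-A^2)^{-1}$ for $k\ge0$. For a set $\cS$ of probes it follows that
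\begin{equation}\label{eq:M}
M_k\triangleq[R_k-R_{k+2}]_{\cS}=\sigma^2[A^k]_{\cS}.
\end{equation}
Expanding $A^k$ as a sum over walks gives
\begin{equation}\label{eq:gap}
M_k(i,j)=0\ \text{ if }k<\dist(i,j),\qquad
M_k(i,j)\ge\sigma^2(\kappa/d_{\max})^k\ \text{ if }k=\dist(i,j).
\end{equation}

The data are $Y=([y_1]_{\cS},\dots,[y_n]_{\cS})\in\mathbb R^{nS}$. Given $A$ and $\cS$, this vector is centered Gaussian, and we call its covariance matrix $\Sigma$. The spectral density of $y_t$ has eigenvalues $\sigma^2|1-\lambda e^{\mathrm i\omega}|^{-2}$, where $\lambda\in[-\rho,\rho]$ ranges over the eigenvalues of $A$. Hence
\begin{equation}\label{eq:spec}
\frac{\sigma^2}{4}I\preceq\Sigma\preceq\frac{\sigma^2}{(1-\rho)^2}I.
\end{equation}

\section{Random Graph Model}\label{sec:graph}
\begin{assumption}[Random graph]\label{as:G}
The edges of $G$ are independent. The pair $uv$ is an edge with probability $p_{uv}\le p$, and $\sum_{v\ne u}p_{uv}=d$ for every $u$. These parameters may depend on $N$.\hfill$\square$
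\end{assumption}

The Erd\H{o}s-R\'enyi model has $p_{uv}=p$ and $d=(N-1)p$. Block models with equal expected degrees are also covered. In all cases $p\ge d/N$.

\begin{definition}[Partial observation setting]
The set $\cS$ of probes is uniformly distributed over the subsets of size $S$, and is independent of $(G,A)$.\hfill$\square$
\end{definition}

For Erd\H{o}s-R\'enyi graphs and combination rules that ignore the node labels, this is equivalent to probing a fixed set, as in~\cite{MSS}.

\section{Global Graph Learning}\label{sec:alg}
We use a strong criterion for achievability and a weak one for the converse.

\begin{definition}[Global recovery]
An estimate $\widehat G$ \emph{recovers} $G$ if there is an isomorphism from $G$ to $\widehat G$ that fixes every probe. An estimate $\widehat A$ is compared with $A$ through this isomorphism.\hfill$\square$
\end{definition}

\begin{definition}[Overlap]
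Let $\widehat G$ have $N$ nodes and at most $Nd$ edges, which is twice the expected number. Its \emph{overlap} with $G$ is the largest number of edges that a relabeling of $\widehat G$ shares with $G$, divided by $Nd/2$. We say that \emph{learning is impossible} if the overlap of every such estimator tends to zero in probability. The estimator may know $\cS$ and the joint law of $(G,A)$.\hfill$\square$
\end{definition}

\subsection{Signatures}
Fix an integer $r\ge1$. The \emph{signature} of a node $v$, probed or hidden, is
\begin{equation}
\Gamma(v)\triangleq\cS\cap\cB_r(v).
\end{equation}
The signature of a probe can be read from the distances between probes. The central step of the algorithm computes the signatures of all neighbors of $v$ from the signature of $v$. Repeating this step explores the whole graph.

\subsection{Proposed Algorithm}
The inputs are $Y$ and $r$.

\vspace*{4pt}\noindent{\bf Stage 1: distances.}
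Compute
\begin{equation}
\widehat R_k=\frac1{n-k}\sum_{t=1}^{n-k}[y_{t+k}]_{\cS}[y_t]_{\cS}^\top,\qquad
\widehat M_k=\widehat R_k-\widehat R_{k+2},\qquad \tau=\frac{\log S}{\sqrt n}.
\end{equation}
Let $D(i,j)$ be the least $k\in\{0,\dots,2r+1\}$ with $\widehat M_k(i,j)>\tau$, or $\infty$ if there is none.

\vspace*{4pt}\noindent{\bf Stage 2: exploration.}
For a set $\Gamma$ of probes, the routine $\mathsf{Expand}(\Gamma)$ is as follows.
\begin{enumerate}
\item Let $\cP=\{j\in\cS\setminus\Gamma:\ D(j,k)\le2r+1\text{ for all }k\in\Gamma\}$.
\item For $j\in\cP$, let $\cT_j=\{k\in\cP:\ D(j,k)\le2r\}$. Keep $j$ only if $|\cT_j|\le\frac32|\Gamma|$.
\item For each kept $j$, form the set of probes $i$ such that $D(i,k)\le2r$ for more than half of the $k\in\cT_j$. Return the distinct sets so formed.
\end{enumerate}
The nodes of $\widehat G$ are sets of probes. Start with the sets $\{k:D(i,k)\le r\}$, which represent the probes $i\in\cS$. Call $\mathsf{Expand}$ once on every set encountered, and join that set by an edge to each set returned.

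When $\Gamma=\Gamma(v)$, step 1 finds the probes at distance $r+1$ from $v$. Step 2 groups them approximately by the neighbor of $v$ through which they are reached, and discards probes reached through several neighbors. Step 3 turns each approximate group into an exact signature.

\vspace*{4pt}\noindent{\bf Stage 3: weights.}
A \emph{witness} for an edge $uv$ consists of probes $i,i'\in\Gamma(u)\setminus\Gamma(v)$ and $j,j'\in\Gamma(v)\setminus\Gamma(u)$ with these properties:
\begin{itemize}
\item All shortest paths from $i$ to $i'$ have length $2r$ and midpoint $u$. The same holds for $j,j'$ with midpoint $v$.
\item All shortest paths from $i$ to $j$, and from $i'$ to $j'$, have length $2r+1$ and middle edge $uv$.
\end{itemize}
For every edge of $\widehat G$, search for a witness in $\widehat G$ and set
\begin{equation}\label{eq:w}
\widehat a_{uv}=\left(\frac{\widehat M_{2r+1}(i,j)\,\widehat M_{2r+1}(i',j')}{\widehat M_{2r}(i,i')\,\widehat M_{2r}(j,j')}\right)^{1/2}.
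\end{equation}
Nonadjacent pairs get weight zero. Finally, pick a probe $i$ and set
\[
\widehat\rho=\frac{\widehat M_1(i,i)}{\widehat M_0(i,i)}+\sum_{u\sim i}\widehat a_{iu},\qquad
\widehat a_{vv}=\widehat\rho-\sum_{u\sim v}\widehat a_{uv}.
\]

\section{Achievability of Global Recovery}\label{sec:ach}
\begin{theorem}[Recovery of the entire network]\label{th:ach}
There is an absolute constant $C_0$ with the following property. Let Assumptions~\ref{as:A} and~\ref{as:G} hold, and let the integer $r\ge1$, which may depend on $N$, satisfy
\begin{equation}\label{eq:c12}
d\ge C_0\log N,\qquad p\,d^{2r}\le1/C_0,
\end{equation}
and
\begin{equation}\label{eq:c3}
\boxed{S\ge\frac{C_0N\log N}{d^r},\qquad n\ge\Big(\frac{2d}{\kappa}\Big)^{4r+2}\log^3N.}
\end{equation}
Then w.h.p. the algorithm halts in time polynomial in $N$ and $n$, the graph $\widehat G$ recovers $G$, and $\|\widehat A-A\|_\infty=O((\log N)^{-1/2})$.
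\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{ap:nbhd} and~\ref{ap:ach}.
\end{IEEEproof}

\begin{remark}[Origin of the square root]
The condition on $S$ puts many probes within $r$ hops of every node. The second condition in~\eqref{eq:c12} makes it unlikely that two unrelated probes are within $2r+1$ hops. When $p$ is of order $d/N$, the latter allows $d^r$ to be as large as a constant times $\sqrt{N/d}$. At this scale the balls of radius $2r+1$ can contain a constant fraction of the network, and the proof does not require them to be trees.\hfill$\square$
\end{remark}

\begin{remark}[Prior knowledge]
The radius $r$ is the only tuning parameter. The algorithm does not otherwise use $N$, $d$, $\rho$, $\kappa$, $\sigma$ or the combination rule. The weights need not concentrate, since Stage 2 uses only hop distances.\hfill$\square$
\end{remark}

\section{Sample Complexity and Fundamental Limits}\label{sec:lim}
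Define the increasing function
\[
\psi(x)=x\log(e/x)\ \text{ for }0<x\le1,\qquad\psi(x)=\log^2(ex)\ \text{ for }x\ge1.
\]

\begin{theorem}[Information delivered by the probes]\label{th:info}
Let $(G,A)$ have any joint law under which $A$ is symmetric and nonnegative with row sums $\rho$. There is a constant $C_\rho$, depending only on $\rho$, for which the following statements hold.
\begin{enumerate}
\item[a)] For uniformly random probes, the mutual information satisfies
\begin{equation}\label{eq:J}
\boxed{I(G;Y,\cS)\le C_\rho J,\qquad J\triangleq S^2\,\psi\Big(\frac{\sqrt n}{N}\Big)+S\log^2(en).}
\end{equation}
\item[b)] If the $S$ probes are chosen in any way, even with knowledge of $(G,A)$, the same bound holds with $J\triangleq S^2\log^2(en)+S\log N$.
\item[c)] Suppose also that Assumption~\ref{as:G} holds with $d\ge\log N$ and $p\to0$. In either case, learning is impossible if $J=o(Nd\log(1/p))$.
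\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:info}.
\end{IEEEproof}

Combining the two theorems gives our main result.

\begin{theorem}[Square-root law]\label{th:law}
Let Assumptions~\ref{as:A} and~\ref{as:G} hold with $d\ge C_0\log N$ and $p=N^{-1+o(1)}$. Let $S=N^{\beta+o(1)}$, and fix $\epsilon>0$.
\begin{enumerate}
\item[i)] If $\beta>1/2$, then w.h.p. the algorithm recovers $G$ in polynomial time, with $\|\widehat A-A\|_\infty=o(1)$, from
\[
\boxed{n=N^{4(1-\beta)+o(1)}}
\]
samples.
\item[ii)] If $1/2\le\beta<1$ and $n\le N^{4(1-\beta)-\epsilon}$, learning is impossible.
\item[iii)] If $\beta<1/2-\epsilon$ and $n\le\exp(N^{1/2-\beta-\epsilon})$, learning is impossible for every placement of the probes.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Note that $d\le Np=N^{o(1)}$. For i), let $r$ be the least positive integer with $Sd^r\ge C_0N\log N$. By minimality,
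\begin{equation}\label{eq:least}
d^r\le C_0\,d\,N\log N/S=N^{1-\beta+o(1)}.
\end{equation}
Thus $pd^{2r}\le N^{1-2\beta+o(1)}\to0$, and~\eqref{eq:c12} holds. Since $d\to\infty$ we have $r=o(\log N)$, so $(2/\kappa)^{4r+2}=N^{o(1)}$. The sample size in~\eqref{eq:c3} is therefore at most $N^{4(1-\beta)+o(1)}$.

In case ii), $\sqrt n/N\le N^{1-2\beta-\epsilon/2}\le1$, and Theorem~\ref{th:info}a gives $J\le N^{1-\epsilon/2+o(1)}+N^{\beta+o(1)}$. In case iii), Theorem~\ref{th:info}b gives $J\le N^{1-2\epsilon+o(1)}+N^{\beta+o(1)}$. In both cases $J=o(N)$, and Theorem~\ref{th:info}c applies.
\end{IEEEproof}

For polynomially large degrees, the fact that $r$ is an integer matters. The next theorem shows that its effect on~\eqref{eq:c3} is inherent to methods based on distances.

\begin{theorem}[Reconstruction from distances]\label{th:dist}
Let $G$ be an Erd\H{o}s-R\'enyi graph, and let $r\ge1$ satisfy~\eqref{eq:c12} and $pd^{2r+2}\ge12\log N$. Suppose the learner is given only the hop distances between $S$ random probes. If $S\ge C_0N\log N/d^r$, then Stage 2 recovers $G$ w.h.p. If $S\le N\log N/(10d^r)$, then every estimator fails to recover $G$ w.h.p.
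\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:dist}.
\end{IEEEproof}

\section{Illustrative Examples}\label{sec:ex}
We evaluate the bounds in three Erd\H{o}s-R\'enyi regimes.

{\em A constant fraction of probes.} Let $S/N\to\xi>0$ and $d/\log N\to\infty$, as in~\cite{MSS}, and suppose $d=o(N^{1/3})$. Then $r=1$ is admissible, and $O(d^6\log^3N)$ samples reveal the entire network. For comparison,~\cite{MSS} uses order $d^2\log N$ samples for the probed subgraph. When $d$ is polylogarithmic, so are both sample sizes.

{\em Polylogarithmic degree.} By the inequality in~\eqref{eq:least}, a constant times $\sqrt N\,d^{3/2}\log N$ probes suffice with polynomially many samples. By Theorem~\ref{th:info}, learning from polynomially many samples is impossible if $S=o(\sqrt{Nd/\log N})$. The critical number of probes is thus $\sqrt N$ up to polylogarithmic factors.

{\em Polynomial degree.} Fix $r$ and let $d^{2r+1}=(N-1)/C_0$. Then order $\sqrt{Nd}\log N$ probes and $N^2\log^3N$ samples suffice. This is within a factor $O(\log^{3/2}N)$ of the number of probes needed by any method with polynomially many samples. For a general degree $d=N^\alpha$ with $0<\alpha<1/3$, the two bounds on $S$ differ by a factor $O(d\log^{3/2}N)$.

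\section{Concluding Remarks and Open Issues}
Over a sparse random diffusion network, slightly more than $\sqrt N$ probes determine the whole system, efficiently and with the optimal sample exponent. Slightly fewer probes do not reveal a positive fraction of its edges in polynomial observation time.

Several questions remain. For $d=N^\alpha$, we do not know whether $N^{(1+\alpha)/2+o(1)}$ probes always suffice. By Theorem~\ref{th:dist}, a positive answer must use more than distances. Our algorithm does not apply when $d$ exceeds order $N^{1/3}$, so the dense regime of~\cite{MSS} is open for global recovery, as is the case of constant degree. Directed networks and unequal noise variances break the identity~\eqref{eq:M} and need a different first stage. Finally, the constant $C_0$ produced by our proof is large, and we have not studied the algorithm numerically.

\appendices
\section{Useful Properties of Neighborhoods}\label{ap:nbhd}
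Throughout this appendix Assumption~\ref{as:G} and~\eqref{eq:c12} hold, $\epsilon_0=1/100$, $\eta=1/20$, and $C_0$ is a sufficiently large absolute constant. Since $p\ge d/N$, we have $d^{2r+1}\le N$ and $r\le\log N$.

If $X$ is a sum of independent indicators with mean $\mu$, the Bernstein and Chernoff bounds state that
\begin{equation}\label{eq:ch}
\P[|X-\mu|\ge x]\le2\exp\Big(-\frac{x^2}{2\mu+2x/3}\Big),\qquad
\P[X\ge x]\le2^{-x}\ \text{ for }x\ge6\mu.
\end{equation}
They also hold for hypergeometric $X$~\cite{Hoeffding}.

To \emph{reveal} a set of nodes is to condition on the status of all pairs with at least one endpoint in it. When the set is a union of balls with fixed centers and radii, those pairs determine the set itself, and also the balls of radius one larger. The other pairs therefore remain independent, with their original probabilities.

The first lemma is standard for Erd\H{o}s-R\'enyi graphs (see, e.g.,~\cite{CL}).

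\begin{lemma}[Growth]\label{lem:growth}
W.h.p., for all $v$ and $0\le h\le2r+1$,
\[
(1-\epsilon_0)d^h\le|\partial_h(v)|\le|\cB_h(v)|\le(1+\epsilon_0)d^h.
\]
\end{lemma}
\begin{IEEEproof}
Fix $v$ and put $z_h=|\partial_h(v)|/d^h$, so that $z_0=1$. Let $h\le2r$, reveal $\cB_{h-1}(v)$, and suppose $|\cB_h(v)|\le2d^h$.

The nodes $x\notin\cB_h(v)$ join $\partial_{h+1}(v)$ independently. Node $x$ does so with probability between $q_x(1-q_x)$ and $q_x$, where $q_x=\sum_{u\in\partial_h(v)}p_{ux}\le2pd^h$. The sum of these $q_x$ lies between $|\partial_h(v)|(d-2pd^h)$ and $|\partial_h(v)|\,d$. Hence the conditional mean of $z_{h+1}$ lies in $[z_h-8pd^h,z_h]$. By~\eqref{eq:ch}, except with probability $2N^{-5}$,
\[
|z_{h+1}-z_h|\le8pd^h+5\sqrt{\log N/d^{h+1}}.
\]
The sum of the right side over $0\le h\le2r$ is at most $16/C_0+10/\sqrt{C_0}\le\epsilon_0/2$. By induction, $|z_h-1|\le\epsilon_0/2$ and $|\cB_h(v)|\le(1+\epsilon_0/2)d^h/(1-1/d)\le(1+\epsilon_0)d^h$. A union bound over $v$ and $h$ finishes the proof.
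\end{IEEEproof}

For $s,h\ge1$, let $\cK_{s,h}(v,w)$ be the set of nodes in $\partial_s(v)\cap\cB_h(w)$ that have a neighbor in $\partial_{s-1}(v)\setminus\cB_{h-1}(w)$. These are the places where a path leaving $v$ runs into the neighborhood growing around $w$.

\begin{lemma}[Collisions]\label{lem:coll}
W.h.p., for all $v,w$ and $1\le s,h\le2r+1$,
\[
|\cK_{s,h}(v,w)|\le48\,p\,d^{s+h-1}+8\log N.
\]
\end{lemma}
\begin{IEEEproof}
Reveal $\mathcal I=\cB_{s-2}(v)\cup\cB_{h-2}(w)$. This determines
\[
\cY=\partial_{s-1}(v)\setminus\cB_{h-1}(w),\qquad\cZ=\partial_{h-1}(w)\setminus\mathcal I.
\]
The sets $\mathcal I$, $\cY$ and $\cZ$ are disjoint.

Let $x\in\cK_{s,h}(v,w)$. Then $x\notin\cB_{s-1}(v)$. Also $x\notin\cB_{h-2}(w)$, because $x$ has a neighbor outside $\cB_{h-1}(w)$. So $x\notin\mathcal I\cup\cY$, and there are two cases.
\begin{itemize}
\item If $x\in\partial_{h-1}(w)$, then $x$ is the endpoint in $\cZ$ of an edge between $\cY$ and $\cZ$.
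\item If $x\in\partial_h(w)$, then $x$ has a neighbor in $\partial_{h-1}(w)$. That neighbor is outside $\cB_{s-2}(v)$, since $x\notin\cB_{s-1}(v)$, so it lies in $\cZ$. Thus $x\notin\cZ$, and $x$ has neighbors in both $\cY$ and $\cZ$.
\end{itemize}
Let $X$ be the number of edges between $\cY$ and $\cZ$, plus the number of nodes outside $\mathcal I\cup\cY\cup\cZ$ with neighbors in both sets. We have shown that $|\cK_{s,h}(v,w)|\le X$.

The indicators that make up $X$ depend on disjoint collections of unrevealed pairs, so they are conditionally independent. The conditional mean of $X$ is at most
\[
p|\cY||\cZ|+\sum_x\Big(\sum_{u\in\cY}p_{ux}\Big)p|\cZ|\le(1+d)\,p\,|\cY||\cZ|.
\]
The revealed pairs decide whether $|\cY|\le2d^{s-1}$ and $|\cZ|\le2d^{h-1}$, and both inequalities hold on the event of Lemma~\ref{lem:growth}. When they hold, the mean is at most $8pd^{s+h-1}$. By~\eqref{eq:ch}, the claimed bound then fails with probability at most $2^{-8\log N}\le N^{-5}$. A union bound over $v,w,s,h$ finishes the proof.
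\end{IEEEproof}

For $\ell,h\ge0$, let $\cF_{\ell,h}(v,w)$ be the set of endpoints $v_{\ell+r}$ of shortest paths $v=v_0,v_1,\dots,v_{\ell+r}$ such that
\begin{equation}\label{eq:F}
\dist(v_\ell,w)>h\qquad\text{and}\qquad\dist(v_{\ell+r},w)\le h+r.
\end{equation}

\begin{lemma}[Separated paths rarely meet]\label{lem:cone}
W.h.p., $|\cF_{\ell,h}(v,w)|\le\epsilon_0d^r$ for all $v,w$ and all $\ell,h\ge0$ with $\ell+h\le r+1$.
\end{lemma}
\begin{IEEEproof}
Assume the events of Lemmas~\ref{lem:growth} and~\ref{lem:coll}. Given a path as in~\eqref{eq:F}, let $k\in\{1,\dots,r\}$ be the first index with $\dist(v_{\ell+k},w)\le h+k$. Then $v_{\ell+k}\in\cK_{\ell+k,h+k}(v,w)$, and the endpoint of the path lies in $\cB_{r-k}(v_{\ell+k})$. Therefore
\begin{align*}
|\cF_{\ell,h}(v,w)|&\le\sum_{k=1}^r\big(48pd^{\ell+h+2k-1}+8\log N\big)\,2d^{r-k}\\
&\le192\,pd^{3r}+32\,d^{r-1}\log N\le\frac{224}{C_0}\,d^r.
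\end{align*}
\end{IEEEproof}

\begin{lemma}[Good probe sets]\label{lem:good}
Let $m=Sd^r/N\ge C_0\log N$. W.h.p., the following hold for all nodes $v,w$.
\begin{enumerate}
\item[P1)] $(1-\eta)m\le|\Gamma(v)|\le(1+\eta)m$.
\item[P2)] If $0\le h\le r+1$ and $\dist(v,w)>h$, then at most $\eta m$ members of $\Gamma(v)$ are within distance $r+h$ of $w$.
\item[P3)] If $\ell+h\le r+1$, then $\cF_{\ell,h}(v,w)$ contains at most $\eta m$ probes.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Condition on a graph for which Lemmas~\ref{lem:growth} and~\ref{lem:cone} hold. The sets $\cB_r(v)$, $\cB_{r-1}(v)$ and $\cF_{\ell,h}(v,w)$ number $O(N^2r^2)$, and each has at most $2d^r$ elements. For each such set $\cU$, the bound~\eqref{eq:ch} shows that $|\cS\cap\cU|$ is within $\epsilon_0m$ of $|\cU|S/N$, except with probability $2e^{-\epsilon_0^2m/5}\le2N^{-5}$. So w.h.p. this holds for all of them.

It follows that $\big||\Gamma(v)|-m\big|\le2\epsilon_0m$, and that each $\cB_{r-1}(v)$ and each $\cF_{\ell,h}(v,w)$ contains at most $2\epsilon_0m$ probes. This gives P1 and P3. If $\dist(v,w)>h$, then $\cB_r(v)\cap\cB_{r+h}(w)\subseteq\cB_{r-1}(v)\cup\cF_{0,h}(v,w)$, which gives P2.
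\end{IEEEproof}

\section{Proof of Theorem~\ref{th:ach}}\label{ap:ach}
The next two lemmas are deterministic. They apply to any graph and probe set that satisfy P1--P3 for some $m>0$.

\begin{lemma}[Exploration]\label{lem:expand}
Assume P1--P3. Suppose that, for all probes $i,j$ and all $k\le2r+1$, we have $D(i,j)\le k$ if and only if $\dist(i,j)\le k$. Then for every node $v$, the routine $\mathsf{Expand}(\Gamma(v))$ returns exactly the sets $\Gamma(u)$ with $u\sim v$. Moreover, Stage 2 recovers $G$.
\end{lemma}
\begin{IEEEproof}
{\em Step 1.} A probe at distance $r+1$ from $v$ is within $2r+1$ of every member of $\Gamma(v)$. By P2 with $h=r+1$, a more distant probe is within $2r+1$ of at most $\eta m<|\Gamma(v)|$ members. Hence
\[
\cP=\cS\cap\partial_{r+1}(v)=\bigcup_{u\sim v}\cC_u,\qquad\text{where }\cC_u\triangleq\Gamma(u)\setminus\Gamma(v).
\]
By P1, and by P2 with $h=0$,
\begin{equation}\label{eq:Cu}
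(1-2\eta)m\le|\cC_u|\le(1+\eta)m,\qquad|\cC_u\cap\cC_{u'}|\le\eta m\ \text{ for }u\ne u'.
\end{equation}

{\em Step 2.} For $j\in\cP$, let $U_j$ be the nonempty set of neighbors $u$ of $v$ with $j\in\cC_u$, that is, with $\dist(u,j)\le r$. We claim that
\begin{equation}\label{eq:T}
\bigcup_{u\in U_j}\cC_u\ \subseteq\ \cT_j\ \subseteq\ \bigcup_{u\in U_j}\cC_u\ \cup\ \big(\cS\cap\cF_{1,r}(v,j)\big).
\end{equation}
The first inclusion is the triangle inequality. For the second, let $k\in\cT_j$ lie in $\cC_{u'}$ with $u'\notin U_j$. A shortest path from $v$ to $k$ passes through $u'$, and we have $\dist(u',j)>r$ and $\dist(k,j)\le2r$. Thus $k\in\cF_{1,r}(v,j)$.

If $|U_j|\ge2$, then~\eqref{eq:Cu} and~\eqref{eq:T} give $|\cT_j|\ge(2-5\eta)m>\frac32(1+\eta)m$, so $j$ is discarded. If $|U_j|=1$, then~\eqref{eq:T} and P3 give $|\cT_j|\le(1+2\eta)m\le\frac32(1-\eta)m$, so $j$ is kept.

{\em Step 3.} Let $U_j=\{u\}$. Then $0.9m\le|\cC_u|\le|\cT_j|\le1.1m$. A probe $i\in\Gamma(u)$ is within $2r$ of all of $\cC_u$, which is more than half of $\cT_j$. A probe $i\notin\Gamma(u)$ has $\dist(u,i)>r$. By P2 with $h=r$, it is within $2r$ of at most $\eta m$ members of $\cC_u$. Since $\cT_j$ has at most $\eta m$ other members, $i$ is within $2r$ of at most $0.1m$ members of $\cT_j$, which is less than half. The set formed from $j$ is therefore $\Gamma(u)$.

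{\em Every neighbor is found.} Let $u\sim v$. If $j\in\cC_u$ also lies in $\cC_{u'}$ for some $u'\ne u$, then a shortest path from $v$ to $j$ passes through $u'$, so $j\in\cF_{1,0}(v,u)$. By P3 there are at most $\eta m<|\cC_u|$ such $j$. Hence some $j$ has $U_j=\{u\}$.

Finally, P1 and P2 with $h=0$ show that distinct nodes have distinct signatures. By P1 every node is connected to a probe, so the exploration reaches it. Thus $v\mapsto\Gamma(v)$ is an isomorphism from $G$ to $\widehat G$ that sends each probe to its representative.
\end{IEEEproof}

\begin{lemma}[Witnesses]\label{lem:wit}
Assume P1--P3. Then every edge $uv$ has a witness. For every witness, the right side of~\eqref{eq:w} equals $a_{uv}$ when $\widehat M$ is replaced by $M$.
\end{lemma}
\begin{IEEEproof}
Draw $i,i'$ uniformly from $\Gamma(u)\setminus\Gamma(v)$ and $j,j'$ uniformly from $\Gamma(v)\setminus\Gamma(u)$, all independently. Each of these sets has at least $(1-2\eta)m$ elements. Note that $\dist(i,u)=r$ and $\dist(i,v)=r+1$, and similarly for the other three probes. Put $\gamma=\eta/(1-2\eta)=1/18$.

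Given $i$, property P2 with $h=r-1$ shows that $\dist(i,i')<2r$ has probability at most $\gamma$. If $\dist(i,i')=2r$ and some shortest path has a midpoint other than $u$, then $i'\in\cF_{r,0}(i,u)$. By P3 this has probability at most $\gamma$. So the condition on $(i,i')$ fails with probability at most $2\gamma$, and likewise for $(j,j')$.

Given $i$, property P2 with $h=r$ shows that $\dist(i,j)<2r+1$ has probability at most $\gamma$. Suppose $\dist(i,j)=2r+1$ and some shortest path has a middle edge other than $uv$. Then $j\in\cF_{r+1,0}(i,v)$ or $i\in\cF_{r+1,0}(j,u)$, and by P3 each of these has probability at most $\gamma$. So the condition on $(i,j)$ fails with probability at most $3\gamma$, and likewise for $(i',j')$. Since $10\gamma<1$, a witness exists.

For the second claim, a walk whose length equals the distance between its ends is a shortest path. For a witness this gives
\[
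[A^{2r}]_{ii'}=[A^r]_{iu}[A^r]_{i'u},\qquad[A^{2r+1}]_{ij}=[A^r]_{iu}\,a_{uv}\,[A^r]_{jv},
\]
and the analogous identities for $(j,j')$ and $(i',j')$. By~\eqref{eq:M}, all factors in the ratio cancel except $a_{uv}^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ach}]
By Lemmas~\ref{lem:growth} and~\ref{lem:good}, w.h.p. $d_{\max}\le2d$ and P1--P3 hold. Condition on such a network and probe set. Since $d^r\le\sqrt N$, we have $S\ge\sqrt N$.

Each entry of $\widehat R_k$ is a quadratic form $Y^\top QY$ whose mean is the corresponding entry of $R_k$. Here $Q$ is a partial permutation matrix with $n-k$ ones, divided by $n-k$. For $k\le2r+3$ this gives $\|Q\|_2\le2/n$ and $\|Q\|_F^2\le2/n$. The Hanson--Wright inequality~\cite{RV} states that, for a standard Gaussian vector $g$, a square matrix $B$ and an absolute constant $c>0$,
\[
\P\big[|g^\top Bg-\operatorname{tr}B|>x\big]\le2\exp\Big(-c\min\Big\{\frac{x^2}{\|B\|_F^2},\frac{x}{\|B\|_2}\Big\}\Big).
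\]
Apply it with $B=\Sigma^{1/2}Q\Sigma^{1/2}$ and $x=\tau/2$. By~\eqref{eq:spec} and $n\ge\log^2S$, the probability is at most $2\exp(-c'\log^2S)$, where $c'>0$ depends only on $\rho$ and $\sigma$. A union bound over the $O(rS^2)$ entries shows that w.h.p.
\[
\|\widehat M_k-M_k\|_{\max}\le\tau\qquad\text{for all }k\le2r+1.
\]
By~\eqref{eq:c3},
\[
\theta\triangleq\frac{\tau}{\sigma^2(\kappa/2d)^{2r+1}}\le\frac1{\sigma^2\sqrt{\log N}}\to0.
\]
Once $\theta<1/2$, it follows from~\eqref{eq:gap} that $D(i,j)=\dist(i,j)$ when this distance is at most $2r+1$, and $D(i,j)=\infty$ otherwise. By Lemma~\ref{lem:expand}, $\widehat G$ recovers $G$.

By~\eqref{eq:gap}, each of the four entries in~\eqref{eq:w} has relative error at most $\theta$. Lemma~\ref{lem:wit} then gives $\widehat a_{uv}=(1+O(\theta))a_{uv}$ uniformly over the edges. The ratio $\widehat M_1(i,i)/\widehat M_0(i,i)$ equals $a_{ii}+O(\theta)$. As the rows of $A$ sum to $\rho$, we get $\widehat\rho=\rho+O(\theta)$ and $\|\widehat A-A\|_\infty=O(\theta)$.

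Stage 1 takes $O(nrS^2)$ operations. Stage 2 makes $N$ calls to $\mathsf{Expand}$, each of cost $O(S^3)$. Stage 3 tests at most $S^4$ quadruples per edge, each by a bounded number of breadth-first searches. The total time is polynomial.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:info}}\label{ap:info}
Scaling $Y$ does not change the information, so let $\sigma=1$. List the probes as $i_1,\dots,i_S$, in uniformly random order. The law of $Y$ given $(G,A,\cS)$ depends only on $\Sigma$, so
\begin{equation}\label{eq:dp}
I(G;Y\mid\cS)\le I(G,\cS;Y)\le I(\Sigma;Y).
\end{equation}

{\em Quantization.} For $0\le k<n$ and $1\le b,b'\le S$, put $X_{kbb'}=\sqrt n\,R_k(i_b,i_{b'})\ge0$. Let $W$ be the array of the integer parts $\lfloor X_{kbb'}\rfloor$, which is a function of $\Sigma$. Let $\Sigma'$ be a conditionally independent copy of $\Sigma$ given $W$. By the chain rule and the convexity of the Kullback--Leibler divergence,
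\[
I(\Sigma;Y)\le H(W)+I(\Sigma;Y\mid W)\le H(W)+\E\,\mathrm{KL}\big(\mathcal N(0,\Sigma)\,\|\,\mathcal N(0,\Sigma')\big).
\]
Put $\Delta=\Sigma-\Sigma'$. The sum of the divergences in the two directions is $\frac12\|\Sigma'^{-1/2}\Delta\,\Sigma^{-1/2}\|_F^2$. By~\eqref{eq:spec} this is at most $8\|\Delta\|_F^2$.

Suppose that $\E X_{kbb'}\le\mu_{kbb'}$. Among nonnegative integer variables with mean at most $\mu$, the geometric one has the largest entropy, namely
\[
\phi(\mu)=\log(1+\mu)+\mu\log(1+1/\mu).
\]
Hence $H(W)\le\sum\phi(\mu_{kbb'})$.

Two nonnegative numbers $X,X'$ with the same integer part satisfy $(X-X')^2\le\min\{1,X+X'\}$. Each triple $(k,b,b')$ accounts for at most $2n$ entries of $\Sigma$, and each of them equals $X_{kbb'}/\sqrt n$. Since $\min\{1,2\mu\}\le3\log(1+\mu)$, we obtain
\[
\E\|\Delta\|_F^2\le2\sum\min\{1,2\mu_{kbb'}\}\le6\sum\phi(\mu_{kbb'}).
\]
Altogether,
\begin{equation}\label{eq:sum}
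I(\Sigma;Y)\le49\sum_{k,b,b'}\phi(\mu_{kbb'}).
\end{equation}

{\em Summing over lags.} The function $\phi$ is concave and vanishes at zero, so $\phi(c\mu)\le c\,\phi(\mu)$ for $c\ge1$. Moreover $\phi(\mu)\le\mu\log(2e/\mu)$ for $\mu\le1$, and $\phi(\mu)\le\log(2e\mu)$ for $\mu\ge1$. With $c_1=2/(1-\rho^2)$, these facts give
\begin{equation}\label{eq:lags}
\sum_{k\ge0}\phi(c_1\rho^kx)\le C'_\rho\,\psi(x)\qquad\text{for all }x>0,
\end{equation}
where $C'_\rho$ depends only on $\rho$. Indeed, for $x\le1$ the sum is at most $c_1\sum_k\rho^kx\,[\log(2e/x)+k\log(1/\rho)]$. For $x>1$, at most $1+\log x/\log(1/\rho)$ indices have $\rho^kx>1$, each contributes at most $c_1\log(2ex)$, and the remaining terms have a bounded sum.

{\em Part a).} The matrix $R_k$ is nonnegative and its rows sum to $\rho^k/(1-\rho^2)$. So we may always take $\mu_{kbb'}=c_1\rho^k\sqrt n$. For $b\ne b'$, the probe $i_{b'}$ is uniform over the other $N-1$ nodes given $(A,i_b)$, so we may take $\mu_{kbb'}=c_1\rho^k\sqrt n/N$. Since $\cS$ is independent of $G$, we have $I(G;Y,\cS)=I(G;Y\mid\cS)$. Now~\eqref{eq:J} follows from~\eqref{eq:dp}, \eqref{eq:sum} and~\eqref{eq:lags}.

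{\em Part b).} Take $\mu_{kbb'}=c_1\rho^k\sqrt n$ for all $b,b'$, and use $I(G;Y,\cS)\le S\log N+I(G;Y\mid\cS)$.

{\em Part c).} Fix $\delta\in(0,1)$, and let $\mathcal E$ be the event that the overlap is at least $\delta$. Let $P_0$ be the probability of $\mathcal E$ when $\widehat G$ is replaced by a copy independent of $G$. Take a union bound over the relabelings of $\widehat G$ and over the sets of $k=\lceil\delta Nd/2\rceil$ of its edges. For large $N$,
\[
P_0\le N!\,\Big(\frac{eNd\,p}{k}\Big)^k\le N^N\Big(\frac{2ep}{\delta}\Big)^{\delta Nd/2}.
\]
Since $p\to0$ and $d\ge\log N$, this gives $\log(1/P_0)\ge\frac\delta4Nd\log(1/p)$ for large $N$. The data-processing inequality, applied to the indicator of $\mathcal E$, yields
\[
\P[\mathcal E]\log(1/P_0)\le I(G;\widehat G)+\log2\le C_\rho J+\log2.
\]
Therefore $\P[\mathcal E]\to0$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:dist}}\label{ap:dist}
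The first claim follows from Lemmas~\ref{lem:good} and~\ref{lem:expand}. We prove the second.

{\em The diameter is at most $2r+3$ w.h.p.} Fix $u,v$ and reveal $\cB_r(u)\cup\cB_r(v)$. If the balls of radius $r+1$ meet, then $\dist(u,v)\le2r+2$. Otherwise the pairs between $\partial_{r+1}(u)$ and $\partial_{r+1}(v)$ are unrevealed. When both sets have at least $d^{r+1}/2$ elements, the probability that no such pair is an edge is at most $\exp(-pd^{2r+2}/4)\le N^{-3}$. Lemma~\ref{lem:growth} and a union bound give the claim.

{\em Many nodes are far from the probes.} Condition on $\cS$, and write $\cB_h(\cS)$ for the union of the balls of radius $h$ around the probes. Let $\cU$ be the complement of $\cB_r(\cS)$. By Lemma~\ref{lem:growth}, w.h.p.
\[
|\cB_{r-1}(\cS)|\le2Sd^{r-1}\le\frac{N\log N}{5d}\le\frac N2.
\]
Reveal $\cB_{r-2}(\cS)$ and suppose these bounds hold. The nodes outside $\cB_{r-1}(\cS)$ then belong to $\cU$ independently, each with probability at least $(1-p)^{2Sd^{r-1}}\ge N^{-1/5-o(1)}$. By~\eqref{eq:ch}, w.h.p. $|\cU|\ge N^{3/4}$.

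{\em The edges inside $\cU$ are invisible.} Now reveal $\cB_r(\cS)$. A path between two probes that uses an edge inside $\cU$ has length at least $2r+3$. So the revealed pairs determine $\min\{\dist(i,j),2r+3\}$ for all probes $i,j$. By the diameter bound, w.h.p. these numbers are the learner's data.

Given the revealed pairs, the number of edges inside $\cU$ is binomial with parameters $\binom{|\cU|}2$ and $p$. On the event $|\cU|\ge N^{3/4}$ its variance tends to infinity, so its largest point probability tends to zero. Hence w.h.p. the estimate does not even have the same number of edges as $G$.\hfill$\blacksquare$

\end{document}
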